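# The collision kernel of a weakly anisotropic plasma without an instability cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an anisotropic quark-gluon plasma, instabilities make the stationary collision kernel for jet momentum broadening singular. Existing calculations either subtract modes below a cutoff or replace the screening by an isotropic one. We derive the kernel of a weakly anisotropic plasma of finite age with neither approximation, for every jet direction. At the Debye scale, a sum rule reduces the shear correction to rational functions and two one-dimensional integrals. In the infrared we resum the slow magnetic modes and obtain a kernel that is smooth across the instability threshold. Together these give the soft correction to the tensor $\hat q_{ij}$: a logarithm of time, its accompanying constant, and a non-negative scaling function that describes the growth of instabilities. Anisotropy reduces broadening in some directions, but it increases broadening across the axis of an oblate plasma and on average over directions. The results hold until the instabilities become nonlinear.

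## I. Introduction

Jets produced in heavy-ion collisions cross a quark-gluon plasma (QGP) whose momentum distribution is distorted by expansion. The transverse kicks that a jet parton receives are described by the collision kernel $\mathcal C(\mathbf q_\perp)$. This kernel also controls medium-induced splitting and photon bremsstrahlung.

In an isotropic plasma the soft kernel follows from the sum rule of Aurenche, Gelis and Zaraket [1], which Caron-Huot traced to causality [2]. An anisotropic plasma is harder for two reasons. The Kubo–Martin–Schwinger (KMS) relation no longer ties fluctuations to dissipation, and long-wavelength magnetic modes are unstable [3].

Hauksson, Jeon and Gale [4] calculated the kernel without the KMS relation. They subtracted instability poles, using a cutoff $\omega_{\rm cut}$ and a separation of scales derived for weak anisotropy, and integrated numerically. For some jet directions they found little dependence on the cutoff and reduced broadening. For the remaining directions the result depended on the cutoff, and they left the sign of the effect open.

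Later work in kinetic theory has produced the tensor $\hat q_{ij}$ [5,6], the full kernel in an expanding plasma [7], and the response of $\hat q_{ij}$ to shear stress [8]. These calculations avoid instabilities by using isotropic screening. Yet anisotropic screening is known to cause a logarithmic infrared sensitivity at first order in the anisotropy. Romatschke [9] and Baier and Mehtar-Tani [10] met it in momentum broadening, assuming the KMS relation, and York and Moore met it in second-order transport coefficients [11].

Instabilities can instead be treated as an initial value problem [12]. This gives an exponentially growing $\hat q$ in two-stream and extremely oblate plasmas [13,14]. For weak anisotropy it gives a correlator that stays finite when a growth rate passes through zero [15]. To our knowledge, that correlator has not been matched to the Debye scale to give a complete kernel.

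In this paper we calculate both momentum regions analytically and match them. The main results are the shear correction in Eq. (15), the cutoff-free kernel in Eq. (21), and the tensor $\hat q_{ij}$ in Eq. (22). They are leading terms of a matched asymptotic expansion in hard-loop theory, with neglected terms estimated by power counting. They do not cover strong anisotropy or saturated instabilities.

Sec. II defines the problem. Sec. III treats gluons near the Debye scale, and Sec. IV treats the slow magnetic modes. Results are given in Sec. V. The Appendices contain the integrals and two independent checks.

## II. Momentum broadening in a plasma of finite age

Hard quarks and gluons, with momenta of order $\Lambda$, enter through two functions of their direction $\mathbf u$:

$$
\begin{aligned}
M(\mathbf u)&=\frac{g^2}{\pi^2}\int dp\,p\,\big[2N_cf_g+2N_ff_q\big],\\
N(\mathbf u)&=\frac{g^2}{2\pi^2}\int dp\,p^2\big[2N_cf_g(1+f_g)+2N_ff_q(1-f_q)\big].
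\end{aligned}\tag{1}
$$

The first determines screening and the second determines the emission of soft gluons. Write $\langle\cdots\rangle=\int d\Omega_u/4\pi$. The Debye mass and effective temperature are $m^2=\langle M\rangle$ and $T_*=\langle N\rangle/m^2$. They define the isotropic kernel used in effective kinetic theory [16],

$$
\mathcal C_{\rm iso}=g^2C_RT_*\left(\frac1{q_\perp^2}-\frac1{q_\perp^2+m^2}\right),\tag{2}
$$

where $C_R$ is the Casimir of the jet parton.

We write $M=m^2+\delta M$ and $N=m^2T_*+\delta N$. The deviations are smooth, even in $\mathbf u$, and of relative size $\epsilon\ll1$. The most important case is a quadrupole,

$$
\delta M=m^2\,S_{ij}u_iu_j,\qquad \delta N=m^2T_*\,R_{ij}u_iu_j,\qquad U\equiv R-2S,\tag{3}
$$

with $S$ and $R$ symmetric and traceless. If $\delta f\propto p^\alpha f(1\pm f)$ around equilibrium, integration by parts gives $R=(1+\alpha/2)S$. The usual viscous ansatz has $\alpha=2$ and thus $U=0$. The Romatschke–Strickland distribution [3] used in Ref. [4] has $S_{ij}=-\xi(n_in_j-\delta_{ij}/3)$ and $U=-S/2$ at first order in $\xi$.

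At leading order in $g$, each color component of the soft field obeys Maxwell's equations with current $\langle u^\mu\rho\rangle$, where $u^\mu=(1,\mathbf u)$ and

$$
(\partial_t+\mathbf u\cdot\nabla)\rho=(\mathbf E+\mathbf u\times\mathbf B)\cdot\mathbf V,\qquad \mathbf V=M\mathbf u-\tfrac12\nabla_uM .\tag{4}
$$

At $t=0$, the density $\rho$ is white noise of strength $N(\mathbf u)$, subject to Gauss's law. The fields have the fluctuations of an isotropic plasma with the same $m$ and $T_*$. A gradual onset of the anisotropy is treated in Sec. V D.

The jet parton has velocity $v^\mu=(1,\hat{\mathbf z})$ and accumulates the gauge-invariant variance

$$
\overline{\Delta p_i\Delta p_j}=g^2C_R\int\frac{d^3q}{(2\pi)^3}\,\overline{\varphi_i\varphi_j^*},\qquad
\boldsymbol\varphi=\int_0^tdt'\,e^{iq_zt'}(\mathbf E+\hat{\mathbf z}\times\mathbf B)_\perp .\tag{5}
$$

The bar denotes the ensemble average, with spectra taken per unit volume. Along the path the force equals $-\nabla_\perp(A^0-A^z)-d\mathbf A_\perp/dt$, and the last term does not accumulate. For $q_\perp t\gg1$ the kicks therefore point along $\mathbf q_\perp$. The time derivative of Eq. (5) then defines the kernel through

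$$
\hat q_{ij}(t)=\int^{q_{\max}}\frac{d^2q_\perp}{(2\pi)^2}\,q_{\perp i}q_{\perp j}\,\mathcal C(\mathbf q_\perp,t).\tag{6}
$$

We take $m\ll q_{\max}\ll\Lambda$. Harder kicks add a separate contribution that does not involve screening.

Magnetic modes with $q\ll m$ relax at a rate of order $q^3/m^2$. The age of the plasma thus introduces the scales

$$
q_t=\left(\frac{\pi m^2}{8t}\right)^{1/3},\qquad \delta=\frac{q_t^2}{m^2}.\tag{7}
$$

We take $\epsilon,\delta\to0$ with $\epsilon/\delta$ bounded. Growth rates are of order $\epsilon^{3/2}m$, so this limit includes any fixed number of e-foldings. At finite coupling, Eq. (4) also requires $q_t\gg g^2\Lambda$ and fields too weak to interact with each other.

## III. Soft gluons near the Debye scale

For $q_\perp\gg q_t$ the low-frequency modes are stable and have relaxed. Transients from the plasmon poles and the branch points at $\omega=\pm q$ oscillate along the jet path and dephase in the $q_z$ integral. The kernel is then the stationary one of Ref. [4],

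$$
\mathcal C=g^2C_R\int\frac{dq_z}{2\pi}\;vG\,\Pi_{aa}\,G^\dagger v\,\Big|_{\omega=q_z},\qquad
\Pi_{aa}^{\mu\nu}=2\pi\langle Nu^\mu u^\nu\delta(\omega-\mathbf u\cdot\mathbf q)\rangle .\tag{8}
$$

We use the metric $\eta={\rm diag}(-,+,+,+)$, so that $Q^2=q_\perp^2$ at $\omega=q_z$. On the space orthogonal to $Q$ the propagator is $G=(q_\perp^2\eta+\Pi)^{-1}$, where [17]

$$
\Pi^{\mu\nu}=\frac12\left\langle M\left[\eta^{\mu\nu}-\frac{Q^\mu u^\nu+Q^\nu u^\mu}{Q\cdot u}+\frac{Q^2u^\mu u^\nu}{(Q\cdot u)^2}\right]\right\rangle,\quad Q\cdot u=\mathbf q\cdot\mathbf u-\omega-i0 .\tag{9}
$$

Let $q=|\mathbf q|$, $x=\omega/q$ and $\sigma=1-x^2$. The isotropic propagator $G_0$ has components $D_{T,L}=1/(q_\perp^2+\Pi_{T,L})$, with

$$
\Pi_L=m^2\sigma\left(1-\frac x2\ln\frac{x+1}{x-1}\right),\qquad \Pi_T=\frac{m^2-\Pi_L}{2}.\tag{10}
$$

The first step is to isolate the violation of the KMS relation. Eq. (4) gives $-{\rm Im}\,\Pi^{\mu\nu}=\pi\langle\mathbf q\cdot\mathbf V\,u^\mu u^\nu\delta(\omega-\mathbf u\cdot\mathbf q)\rangle$. Since ${\rm Im}\,G=-G\,({\rm Im}\,\Pi)\,G^\dagger$, we have exactly

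$$
\begin{aligned}
G\Pi_{aa}G^\dagger&=\frac{2T_*}{\omega}\,{\rm Im}\,G+G\,W\,G^\dagger,\\
W^{\mu\nu}&=2\pi\langle\mathcal W\,u^\mu u^\nu\delta(\omega-\mathbf u\cdot\mathbf q)\rangle,\qquad
\mathcal W=\delta N-T_*\,\delta M+\frac{T_*}{2x}\,\hat{\mathbf q}\cdot\nabla_u\delta M .
\end{aligned}\tag{11}
$$

The weight $\mathcal W$ is already of order $\epsilon$. We now expand to first order; for $q_\perp\lesssim m$ the expansion parameter is $\epsilon m^2/q_\perp^2$. Each term of Eq. (11) is integrated with a principal value at $q_z=0$.

The first term can be integrated by causality, as in Ref. [2]. Define

$$
h^\mu=(G_0v)^\mu=D_Lv^\mu+(D_T-D_L)\,\big(0,\ \hat{\mathbf z}-q_z\mathbf q/q^2\big).
$$

Using $h\cdot Q=0$ and $\langle\delta M\rangle=0$, the change of $vGv$ is

$$
\delta(vGv)=-\frac{q_\perp^2}{2}\left\langle\delta M\,\frac{(h\cdot u)^2}{(Q\cdot u)^2}\right\rangle .\tag{12}
$$

This function is analytic for ${\rm Im}\,q_z>0$, for three reasons:

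- The denominator $Q\cdot u=\mathbf q_\perp\cdot\mathbf u-q_z(1-u_z)$ does not vanish there for $u_z<1$.
- $D_T$ and $D_L$ are analytic in $x^2$ off the interval $[0,1]$, which is reached only for real $q_z$ (App. A).
- The apparent pole of $h$ at $q^2=0$ cancels, because $D_T-D_L=O(1/x^2)$.

It also vanishes at large $q_z$. Hence $\pi^{-1}{\rm P}\!\int dq_z\,{\rm Im}\,\delta(vGv)/q_z$ equals the real part of Eq. (12) at $q_z=0$.

In the second term of Eq. (11) we may set $G=G_0$. The delta function puts $\mathbf u$ on the cone $\mathbf u\cdot\hat{\mathbf q}=x$. Let $\psi$ be the azimuth on this cone, measured from the jet direction. Then $h\cdot u=\sigma(D_T\cos\psi-D_L)$ and $dq_z=q\,dx/\sigma$. With $\hat{\mathbf c}=\mathbf q_\perp/q_\perp$, the two terms add up to

$$
\begin{aligned}
\frac{\delta\mathcal C}{g^2C_R}={}&-\frac{T_*}{2}\,{\rm Re}\left\langle\frac{\delta M}{(u_c-i0)^2}\left(\frac{u_z}{q_\perp^2}-\frac1{q_\perp^2+m^2}\right)^2\right\rangle\\
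&+\frac12\,{\rm P}\!\int_{-1}^1dx\,\sigma\int_0^{2\pi}\frac{d\psi}{2\pi}\;\mathcal W\,\big|D_T\cos\psi-D_L\big|^2 .
\end{aligned}\tag{13}
$$

This holds for any weak anisotropy. Its most infrared-singular part is $\delta\mathcal C\simeq-g^2C_RT_*\mu_{zz}/q_\perp^4$. Here $\mu$ is the static magnetic self-energy, a real symmetric matrix on the plane orthogonal to $\hat{\mathbf c}$:

$$
\mu_{ij}(\hat{\mathbf c})=\frac12\left\langle\frac{\delta M\,u_iu_j}{(u_c-i0)^2}\right\rangle=\frac{m^2}{3}\big(S_{cc}\delta_{ij}-S_{ij}\big).\tag{14}
$$

The last form applies to a quadrupole and reproduces the magnetic masses of Ref. [3].

For a quadrupole, all integrals in Eq. (13) can be done except for the interference of $D_T$ with $D_L$ (App. A). With $s=q_\perp^2/m^2$ and $r=1/(s+\tfrac13)$, we find

$$
\boxed{\;\delta\mathcal C=\frac{g^2C_RT_*}{m^2}\Big[S_{cc}f_1+(S_{zz}-S_{cc})f_2+U_{cc}f_3+(U_{zz}-U_{cc})f_4\Big]\;}\tag{15}
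$$

where

$$
\begin{aligned}
f_1&=\frac1{s(1+s)^2}, & f_2&=\frac1{3s^2}+\frac{r^2}{5}-\frac{J_0}{2},\\
f_3&=\frac{1+9s}{4s(1+s)(1+3s)^2}, & f_4&=\frac r{6s}-\frac{r^2}{70}+\frac{17r^3}{900}-J_1,
\end{aligned}
$$

$$
J_n(s)=m^4\int_{-1}^1dx\,\sigma^2x^{2n}\,{\rm Re}\,(D_TD_L^*).\tag{16}
$$

The functions $f_k$ depend on neither the anisotropy nor the jet direction. For the usual viscous ansatz only $f_1$ and $f_2$ appear. Isotropic screening amounts to setting $S=0$ while keeping $R$, so it misses the $1/q_\perp^4$ term in $f_2$.

## IV. Slow magnetic modes and instabilities

The $1/q_\perp^4$ term makes Eq. (6) diverge logarithmically. It must therefore be resummed at $q_\perp\sim q_t$, where the modes remember the initial time.

In temporal gauge, the one-sided Fourier transform of Eq. (4) and Maxwell's equations is

$$
\big[(q^2-\omega^2)\delta^{ij}-q^iq^j+\Pi^{ij}\big]A^j=i\left\langle\frac{u^i(\rho_{\rm in}+\mathbf V\cdot\mathbf A_{\rm in})}{\omega-\mathbf u\cdot\mathbf q}\right\rangle-E^i_{\rm in}-i\omega A^i_{\rm in}.\tag{17}
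$$

Here "in" marks initial values and $\mathbf A_{\rm in}$ is transverse. The inversion contour passes above all poles, including the unstable ones.

We expand Eq. (17) for $q\sim q_t$ and $\omega\sim1/t$, so that $x\sim\delta$.

1. The transverse self-energy is $\Pi=-i\omega/\kappa+\mu$, with $\kappa=4q/(\pi m^2)$. These terms and $q^2$ are at most of order $\delta m^2$. The omitted terms are of order $m^2x^2$, $\epsilon m^2x$ and $\omega^2$.
2. The longitudinal element is of order $m^2x^2$, and it mixes with the transverse ones at order $\epsilon m^2x$. Gauss's law suppresses the longitudinal source by a factor $x$. Eliminating this mode changes $\Pi$ by $O(\epsilon^2m^2)$ and the source by a relative $O(\epsilon)$.
3. The term containing $\mathbf V$ becomes $\mathbf A_{\rm in}/\kappa$. The last two terms of Eq. (17) are smaller by at least a factor $\delta$.
4. The term containing $\rho_{\rm in}$ is the free-streaming current $\mathbf j(t)$. Its correlation time $1/q$ is of order $\delta\,t$. It therefore acts as white noise, of strength $\Pi_{aa}(\omega=0)=2T_*/\kappa$ up to a relative $O(\epsilon)$.

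The transverse field consequently obeys

$$
\kappa^{-1}\dot{\mathbf A}=-(q^2+\mu)\mathbf A+\mathbf j,\qquad \overline{j_i(t)j_j^*(t')}=\frac{2T_*}{\kappa}\,\delta_{ij}\,\delta(t-t').\tag{18}
$$

For $\mu=0$ this is the known Langevin description of Landau-damped magnetic fields [18].

Let $\mu_a$ and $\mathbf e_a$, with $a=1,2$, be the eigenvalues and eigenvectors of $\mu$. Set $\lambda_a=q^2+\mu_a$. The variance $T_*\Sigma_a$ of each mode obeys $\dot\Sigma_a=-2\kappa\lambda_a\Sigma_a+2\kappa$, with $\Sigma_a(0)=1/q^2$. Thus $\Sigma_a=\Sigma(\mu_a)$, where

$$
\Sigma(\mu_a)=\frac{e^{-2\kappa\lambda_at}}{q^2}+\frac{1-e^{-2\kappa\lambda_at}}{\lambda_a}.\tag{19}
$$

The second term is the finite-time structure found in Ref. [15]. The first is the remnant of the initial field.

To insert this in Eq. (5), split the $q_z$ integral at $|q_z|=bq_\perp$, with $\delta\ll b\ll1$. Outside this window the jet samples $|x|\gtrsim b$. There Eq. (8) gives a contribution of order $g^2C_RT_*/(bm^2)$, which is smaller than $\mathcal C_{\rm iso}$ by $\delta/b$. Slow modes outside the window contribute only end-point terms, of relative size $1/(bq_\perp t)\sim\delta/b$.

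Inside the window the electric force is negligible and the correlator can be evaluated at $q_z=0$. The magnetic force is then $i\mathbf q_\perp A_z$. The window is much wider than $1/t$, so the $q_z$ integral sets the two times in Eq. (5) equal. We obtain

$$
\mathcal C(\mathbf q_\perp,t)=g^2C_RT_*\sum_aw_a\,\Sigma(\mu_a),\qquad w_a=(\mathbf e_a\cdot\hat{\mathbf z})^2,\qquad q_\perp\sim q_t,\tag{20}
$$

where $q=q_\perp$. The weights satisfy $\sum_a w_a=1$ and $\sum_aw_a\mu_a=\mu_{zz}$.

## V. Results

### A. The kernel without a cutoff

For $q_t\ll q_\perp\ll m$, Eq. (20) becomes $g^2C_RT_*(1/q_\perp^2-\mu_{zz}/q_\perp^4+\dots)$. This agrees with the infrared limit of Eqs. (2) and (13). Adding the two results and subtracting their common part gives

$$
\boxed{\;\mathcal C(\mathbf q_\perp,t)=\mathcal C_{\rm iso}+\delta\mathcal C+g^2C_RT_*\sum_aw_a\,\frac{\mu_a}{q_\perp^4}\;\frac{\mu_a+q_\perp^2\,e^{-q_\perp(q_\perp^2+\mu_a)/q_t^3}}{q_\perp^2+\mu_a}\;}\tag{21}
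$$

At $q_\perp\sim m$ this is correct through order $\epsilon$. At $q_\perp\sim q_t$ it is the leading term in $\delta$, to all orders in $\epsilon/\delta$. It is smooth at the threshold $q_\perp^2=-\mu_a$, where $\Sigma=1/q_\perp^2+2\kappa t$.

The need for a cutoff arises only if $t\to\infty$ is taken first. On the stable side $\Sigma$ then tends to $1/(q_\perp^2+\mu_a)$. This is not integrable at threshold, and subtracting the growing poles does not change that. The resulting logarithm in $\hat q$ has a coefficient proportional to $|\mu_a|\sim\xi m^2$. The estimate $\xi^{3/2}$ in Ref. [4] is smaller because it omits the growth of $\Pi_{aa}\propto1/q$ at $q\sim\xi^{1/2}m$.

We can also identify the directions for which this pole is present. For the Romatschke–Strickland distribution, let $\theta$ be the angle between the jet and $\mathbf n$. Let $\phi$ be the azimuth of the kick, measured from the plane they span, and set $\cos\vartheta=\sin\theta\cos\phi$. Eq. (14) gives

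$$
\mu_1=-\frac{\xi m^2}{3}\cos^2\vartheta,\quad w_1=\frac{\sin^2\theta\sin^2\phi}{\sin^2\vartheta};\qquad
\mu_2=-\frac{\xi m^2}{3}\cos2\vartheta,\quad w_2=\frac{\cos^2\theta}{\sin^2\vartheta}.
$$

For $\xi>0$, the first mode is unstable and couples to the jet unless $\theta=0$. For $\xi<0$, the second is unstable near $\phi=\pi/2$ and couples unless $\theta=\pi/2$. The stationary $\hat q$ is therefore finite in exactly two configurations, the two for which Ref. [4] presented it. Eq. (21) covers all the others as well.

### B. The tensor $\hat q_{ij}$

Define $\hat q_0=g^2C_RT_*m^2/4\pi$ and let $\langle\cdots\rangle_\phi$ be the average over $\hat{\mathbf c}$. For a quadrupole, integrating Eq. (21) as in App. B gives

$$
\boxed{\begin{aligned}
\hat q_{ij}-\hat q^{\,\rm iso}_{ij}={}&\hat q_0\Big\langle\hat c_i\hat c_j\big[S_{cc}+(\mathcal L+K_2)(S_{zz}-S_{cc})\\
&\qquad\quad+K_3U_{cc}+K_4(U_{zz}-U_{cc})\big]\Big\rangle_\phi+\Delta_{ij}
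\end{aligned}}\tag{22}
$$

The omitted terms are $o(\epsilon)$ in our limit, or are suppressed by $m^2/q_{\max}^2$. The time dependence is contained in

$$
\mathcal L=\frac29\left(\ln\frac{8mt}{\pi}+\gamma_E\right),\qquad
\Delta_{ij}=\hat q_0\,\delta\,\Big\langle\hat c_i\hat c_j\sum_aw_a\,\nu_aH(\nu_a)\Big\rangle_\phi,\tag{23}
$$

where $\nu_a=-\mu_a/q_t^2$ and

$$
H(\nu)=\int_0^\infty\frac{dk}{k}\,e^{-k^3}\big(e^{\nu k}-1\big)=\frac13\sum_{n\ge1}\frac{\Gamma(n/3)}{n!}\,\nu^n .\tag{24}
$$

The constants are

$$
K_2=\frac{\ln3-1}{5}+\frac{j_0}{2},\qquad K_3=\frac{2\ln3-1}{4},\qquad K_4=\frac{16\ln3}{105}+\frac{179}{4200}+j_1 .\tag{25}
$$

The pure numbers $j_0\approx0.30$ and $j_1\approx0.053$ are defined in Eq. (B2).

The function $H$ connects three regimes:

- For $|\nu|\ll1$, $\Delta_{ij}$ is of second order in the anisotropy, and $\hat q_{ij}$ changes as $\ln t$.
- For screened modes at late times, $H\to-\ln|\nu|-2\gamma_E/3$. This cancels the time dependence of $\mathcal L$.
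- For unstable modes at late times, $H\simeq\sqrt{\pi/3}\,(3/\nu)^{3/4}\exp[2(\nu/3)^{3/2}]$. The exponent is twice the largest growth rate in the direction $\hat{\mathbf c}$, multiplied by $t$.

### C. Dependence on jet direction

Since $H$ is increasing and $H(0)=0$, we have $\nu H(\nu)\ge0$. The matrix $\Delta_{ij}$ is therefore positive semidefinite. The resummed result is never below the first-order one, whether the modes are screened or unstable.

For the Romatschke–Strickland distribution, put the $x$ axis in the plane of $\mathbf n$ and the jet. Eq. (22) then gives

$$
\begin{aligned}
\hat q-\hat q^{\,\rm iso}&=-\tfrac29\,\xi\,P_2(\cos\theta)\,\hat q_0\,\big[\ln(mt)+0.41\big]+{\rm tr}\,\Delta,\\
\hat q_{xx}-\hat q_{yy}&=\tfrac1{18}\,\xi\sin^2\theta\;\hat q_0\,\big[\ln(mt)-2.14\big]+\Delta_{xx}-\Delta_{yy},
\end{aligned}\tag{26}
$$

where $P_2$ is the Legendre polynomial.

For $\xi>0$ and $\theta=0$, the correction tends to $-\tfrac13\xi\hat q_0[\ln(3/\xi)-0.73]$ once $q_t^2\ll\xi m^2$. This is the analytic form of the reduction found in Ref. [4].

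The sign is reversed whenever $\xi P_2(\cos\theta)<0$. In an oblate plasma, broadening is enhanced for all $54.7^\circ<\theta\le90^\circ$, which includes jets at midrapidity. This settles the sign left open in Ref. [4] for these directions, during the linear stage.

The enhancement also holds for the infrared kernel at each $q_\perp$. Eq. (19) can be written as

$$
\Sigma=\frac{e^{-2\kappa\lambda t}}{q^2}+\int_0^{2\kappa t}d\tau\,e^{-\lambda\tau},
$$

which is decreasing and convex in $\mu_a$. Eq. (14) gives $\langle\mu_{zz}\rangle_\phi=-m^2S_{zz}/2$. Jensen's inequality then yields

$$
\Big\langle\sum_aw_a\Sigma(\mu_a)\Big\rangle_\phi\ \ge\ \Sigma\!\left(-\tfrac12m^2S_{zz}\right)\ \ge\ \frac1{q_\perp^2}\qquad\text{if }S_{zz}\ge0 .\tag{27}
$$

Finally, consider the average of $\hat q$ over jet directions, for an arbitrary even anisotropy. The terms linear in $\delta M$ and $\delta N$ average to zero by rotational invariance. Only ${\rm tr}\,\Delta$ remains, and its average is strictly positive unless $\mu$ vanishes identically. To the order considered, a weak anisotropy thus increases the mean broadening at fixed $m$ and $T_*$.

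### D. Dependence on the history of the anisotropy

Eq. (18) remains valid for a prescribed anisotropy that changes on time scales of order $t$. Suppose its shape is fixed and its size varies. Then Eq. (22) holds with the present values of $S$ and $U$, after the replacement (App. B)

$$
q_t^2\,\nu_aH(\nu_a)\ \to\ -\frac23\int_0^t\frac{dt'}{t-t'}\Big\{\mu_a(t')\big[1+\bar\nu H'(\bar\nu)\big]-\mu_a(t)\Big\}.\tag{28}
$$

Here $\bar\nu=-\bar\mu_a/q_{t-t'}^2$, and $\bar\mu_a$ is the mean of $\mu_a$ over $[t',t]$.

At first order, $\hat q$ therefore responds to the past anisotropy through a kernel $1/(t-t')$. It is not a function of the instantaneous shear stress alone. For example, an anisotropy that grows linearly from zero replaces $\ln(mt)$ by $\ln(mt)-1$ at this order. The sign statements of Sec. V C were derived for constant anisotropy.

## VI. Conclusions

We have derived the soft collision kernel of a weakly anisotropic plasma with its anisotropic screening and its unstable modes included. The result, Eq. (21), applies to all jet directions and contains no subtraction scale. Its Debye-scale part is given by the sum rule in Eq. (15), which extends the isotropic result to first order in shear. The kernel can serve as input for splitting rates, for which anisotropic solvers now exist [19].

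The leading correction to $\hat q_{ij}$ is of order $\xi\ln(mt)$ and is absent with isotropic screening. It reduces broadening along the axis of an oblate plasma and increases it across that axis. The resummed remainder is non-negative.

The calculation ends when the slow modes interact. This happens when the instabilities saturate [20], or at $t\sim1/(g^4\Lambda)$, when $q_t$ reaches the magnetic scale. Extrapolated to that time, the logarithm in Eq. (26) at $\theta=\pi/2$ is $\tfrac13\xi\hat q_0\ln(1/g)$. This agrees with the first of three regularizations proposed in Ref. [10]. The infrared kernel at later times requires a nonperturbative calculation, which we have not attempted.

## Appendix A: Integrals for a quadrupole anisotropy

We set $m=1$.

**Static term.** Let $y=u_c$. Averaging around $\hat{\mathbf c}$ gives, for $i,j$ orthogonal to $\hat{\mathbf c}$,

$$
uSu\to S_{cc}P_2(y),\qquad
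uSu\,u_iu_j\to\tfrac12(1-y^2)P_2(y)S_{cc}\delta_{ij}+\tfrac14(1-y^2)^2\big(S_{ij}+\tfrac12S_{cc}\delta_{ij}\big).
$$

From $\langle(y-i0)^{-2}\rangle=-1$ we obtain

$$
\langle P_2/y^2\rangle=2,\qquad\langle(1-y^2)P_2/y^2\rangle=2,\qquad\langle(1-y^2)^2/y^2\rangle=-\tfrac83 .
$$

These give Eq. (14). The cross term in the first line of Eq. (13) has no real part for even $\delta M$. That line therefore equals

$$
T_*\left[\frac{S_{zz}-S_{cc}}{3s^2}-\frac{S_{cc}}{(1+s)^2}\right].\tag{A1}
$$

**Azimuthal averages.** Eq. (11) gives $\mathcal W=T_*(uUu+\hat qSu/x)$. Use the basis

$$
\hat{\mathbf q}=\sqrt\sigma\,\hat{\mathbf c}+x\hat{\mathbf z},\qquad \mathbf t_1=\sqrt\sigma\,\hat{\mathbf z}-x\hat{\mathbf c},\qquad \mathbf t_2=\hat{\mathbf z}\times\hat{\mathbf c},
$$

in which $\mathbf u=x\hat{\mathbf q}+\sqrt\sigma(\mathbf t_1\cos\psi+\mathbf t_2\sin\psi)$. Off-diagonal components of $S$ and $U$ in the frame $(\hat{\mathbf c},\mathbf t_2,\hat{\mathbf z})$ give terms odd in $x$ or $\psi$, and drop out.

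For $X=S$ or $U$, write $a_X=X_{zz}-X_{cc}$. Then

$$
X_{qq}=X_{cc}+a_Xx^2,\qquad X_{q1}=a_Xx\sqrt\sigma,\qquad X_{11}-X_{22}=3X_{cc}+a_X(2-x^2).
$$

The $\psi$ averages of $\mathcal W/T_*$ with weights $1$, $2\cos^2\psi$ and $\cos\psi$ are, respectively,

$$
\begin{aligned}
p_L&=S_{cc}+a_Sx^2+\tfrac12U_{cc}(3x^2-1)+\tfrac12a_U(3x^4-x^2),\\
p_T&=S_{cc}+a_Sx^2+\tfrac14U_{cc}(3x^2+1)+\tfrac14a_U(7x^4-5x^2+2),\\
p_\times&=\sigma\big(\tfrac12a_S+a_Ux^2\big).
\end{aligned}\tag{A2}
$$

The second line of Eq. (13) is

$$
T_*\int_{-1}^1dx\,\sigma\Big[\tfrac12|D_L|^2p_L+\tfrac14|D_T|^2p_T-{\rm Re}(D_TD_L^*)\,p_\times\Big].\tag{A3}
$$

**Moments.** Define $I_n^T=\tfrac14\int dx\,\sigma x^{2n}|D_T|^2$ and $I_n^L=\tfrac12\int dx\,\sigma x^{2n}|D_L|^2$. The representation

$$
\Pi_T=\frac13+\frac14\int_{-1}^1dy\,\frac{y^2(1-y^2)}{x^2-y^2}
$$

shows that $\Pi_T$ is real off the cut only for real $x^2$, where $0\le\Pi_T\le\tfrac12$. Hence $D_T$ and $D_L$ have no poles off the cut for $s>0$.

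On the cut, ${\rm Im}\,\Pi_L=-2\,{\rm Im}\,\Pi_T=\pi\sigma x/2$. The dispersion relations of $D_T$ and $D_L$ then give

$$
D_T=r-\sum_{n\ge1}\frac{I^T_n}{x^{2n}},\qquad D_L=r+\sum_{n\ge1}\frac{I_n^L}{x^{2n}}
$$

at large $x$, together with $I_0^T=D_T(0)-r$ and $I_0^L=r-D_L(0)$. Inserting $\Pi_T=\tfrac13+\tfrac1{15x^2}+\tfrac1{35x^4}+\dots$ and $\Pi_L=1-2\Pi_T$, we find

$$
\begin{aligned}
I_0^T&=\frac1s-r,& I_1^T&=\frac{r^2}{15},& I_2^T&=\frac{r^2}{35}-\frac{r^3}{225},\\
I_0^L&=r-\frac1{1+s},& I_1^L&=\frac{2r^2}{15},& I_2^L&=\frac{2r^2}{35}+\frac{4r^3}{225}.
\end{aligned}\tag{A4}
$$

Substituting Eqs. (A2) and (A4) into Eq. (A3) and adding Eq. (A1) gives Eq. (15).

## Appendix B: Integrals over transverse momentum

We again set $m=1$. The difference $\mathcal C-\mathcal C_{\rm iso}$ in Eq. (21) consists of two parts. One is Eq. (15) without its $1/(3s^2)$ term. The other is $g^2C_RT_*\sum_aw_a(\Sigma_a-1/q_\perp^2)$.

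**Debye-scale part.** Integrating up to $s_m=q_{\max}^2\gg1$ gives

$$
\int ds\,sf_1=1,\quad \int ds\,s\Big(f_2-\frac1{3s^2}\Big)=K_2-\frac{\ln s_m}{3},\quad \int ds\,sf_3=K_3,\quad \int ds\,sf_4=K_4 .\tag{B1}
$$

Here we used $\int ds\,sJ_n=\ln s_m\int dx\,\sigma^2x^{2n}-j_n$, with

$$
j_n=\int_{-1}^1dx\,\sigma^2x^{2n}\mathcal E(x),\qquad \mathcal E={\rm Re}\,\frac{\Pi_T\ln\Pi_T-\Pi_L^*\ln\Pi_L^*}{\Pi_T-\Pi_L^*}.\tag{B2}
$$

The function $\mathcal E$ is even and vanishes at $x=0$. Its values are:

| $x$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 | 0.9 |
|---|---|---|---|---|---|---|---|---|---|
| $\mathcal E$ | 0.136 | 0.259 | 0.354 | 0.417 | 0.444 | 0.427 | 0.354 | 0.199 | −0.104 |

The decimals quoted in Sec. V come from applying Simpson's rule by hand to these points.

**Infrared part.** We have $\Sigma_a-1/q^2=-\mu_a(1-e^{-2\kappa\lambda_at})/(q^2\lambda_a)$. With $k=q_\perp/q_t$, it follows that $\int dq_\perp^2\,q_\perp^2(\Sigma_a-1/q_\perp^2)=-\mu_aI(\nu_a)$, where

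$$
I(\nu)=\int_0^1d\alpha\int_0^{q_{\max}/q_t}dk\;2k^2e^{-\alpha(k^3-\nu k)} .
$$

At $\nu=0$ this is $\ln(q_{\max}^2/q_t^2)+2\gamma_E/3$. In the derivative we can remove the upper limit. Rescaling $k\to k\alpha^{-1/3}$, integrating over $\alpha$, and then integrating by parts gives

$$
I'(\nu)=\frac3\nu\int_0^\infty dk\,k^2e^{-k^3}(e^{\nu k}-1)=\int_0^\infty dk\,e^{-k^3+\nu k}=H'(\nu).\tag{B3}
$$

Thus $I=\ln s_m+3\mathcal L+H(\nu)$. Since $-\sum_aw_a\mu_a=(S_{zz}-S_{cc})/3$, the term $\ln s_m$ cancels against Eq. (B1). This gives Eq. (22).

**Varying anisotropy.** The equation for $\Sigma_a$ now has the solution

$$
\Sigma_a-\frac1{q^2}=-\frac{2\kappa}{q^2}\int_0^tdt'\,\mu_a(t')\,e^{-2\kappa(q^2+\bar\mu_a)(t-t')} .
$$

We integrate over momentum first and use $3\int dk\,k^2e^{-k^3+\nu k}=1+\nu H'(\nu)$. Subtracting the first-order term for the constant value $\mu_a(t)$ gives Eq. (28).

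## Appendix C: Two checks

We keep $m=1$.

**A moving plasma.** The derivation of Eq. (13) does not use parity. A plasma moving with small velocity $\boldsymbol\beta$ has $\delta M=2\boldsymbol\beta\cdot\mathbf u$ and $\delta N=3T_*\boldsymbol\beta\cdot\mathbf u$, so that $\mathcal W=T_*\boldsymbol\beta\cdot\hat{\mathbf q}/x$. The two lines of Eq. (13) contribute $-2\beta_z\mathcal C_{\rm iso}$ and $+\beta_z\mathcal C_{\rm iso}$ to the kernel. The total is $(1-\beta_z)\,\mathcal C_{\rm iso}$, as Lorentz covariance requires.

**Large momentum transfer.** From $\int dx\,\sigma^2{\rm Re}\,\Pi_T=\tfrac2{15}$ and $\int dx\,\sigma^2x^2{\rm Re}\,\Pi_T=\tfrac{22}{525}$ we get

$$
J_0\simeq\frac{16}{15s^2}-\frac{14}{15s^3},\qquad J_1\simeq\frac{16}{105s^2}-\frac{58}{525s^3}.
$$

All terms of order $1/s$ and $1/s^2$ in the $f_k$ then cancel, and $s^3(f_1,f_2,f_3,f_4)\to(1,\tfrac13,\tfrac14,\tfrac1{12})$. With the index $2$ denoting $\mathbf t_2$, Eq. (15) predicts

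$$
\delta\mathcal C\to\frac{g^2C_RT_*}{12s^3}\big[(R+2S)_{cc}-(R+2S)_{22}\big].\tag{C1}
$$

We can derive this without the sum rule by expanding Eq. (8) to first order in $\Pi$. Introduce $\boldsymbol\zeta=\mathbf u_\perp/(1-u_z)$. The delta function sets $q_z=\boldsymbol\zeta\cdot\mathbf q_\perp$, and

$$
1-\mathbf u\cdot\mathbf u'=\tfrac12(1-u_z)(1-u_z')|\boldsymbol\zeta-\boldsymbol\zeta'|^2 .
$$

If $\chi$ is the angle between $\boldsymbol\zeta-\boldsymbol\zeta'$ and $\hat{\mathbf c}$, Eq. (9) gives

$$
\frac{\mathcal C}{g^2C_R}=\left\langle N(1-u_z)\left[\frac1{s^2}-\frac1{s^3}\Big\langle M(\mathbf u')\Big(1-\frac1{2\cos^2\chi}\Big)\Big\rangle'\right]\right\rangle+\dots
$$

The finite part of $1/\cos^2\chi$ is $4\cos2\chi-8\cos4\chi+\dots$, and a quadrupole selects the first term.

Treat $\zeta$ as a complex number. Averaging $(\zeta-\zeta')/(\bar\zeta-\bar\zeta')$ over the phase of $\zeta'$ gives $(\zeta/\bar\zeta)(1-|\zeta'/\zeta|^2)$ for $|\zeta'|<|\zeta|$, and zero otherwise. The remaining integrals give the coefficients of $R_{cc}-R_{22}$ and $S_{cc}-S_{22}$ as, respectively,

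$$
\tfrac12\Big\langle(1-u_z)(1-u_z^2)-(1-u_z)^3\ln\frac{2}{1-u_z}\Big\rangle=\frac1{12},\qquad
\tfrac14\big\langle(1+u_z)(1-u_z^2)\big\rangle=\frac16 .
$$

Both agree with Eq. (C1).
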